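\documentclass[prl,preprint,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Black holes that are as cold as light can make them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod has conjectured that cosmic censorship requires black-hole temperatures to obey
$T_{\text{BH}}\gtrsim m_e^6/e^3$. Using the golden-rule transition rates of the quantized near-horizon throat,
we determine how cold a near-extremal black hole of charge $Q$ can be made with photons and gravitons.
We prove that no prescribed illumination, however intense, keeps the black hole much colder than
$(Q^{10}/t)^{1/3}$ during a time $t\gg Q^{19}$. We also prove that this limit is attained:
one narrow line of circularly polarized light pumps the black hole into almost extremal dark states.
The temperature then scales as $t^{-1/3}$, whereas free evaporation gives at best $t^{-1/9}$.
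Positron emission interrupts the cooling. For $Q\gtrsim3\times10^{46}$ the resulting bound, which is sharp up to
a numerical factor at the order considered, is
$T_{\text{BH}}\gtrsim(e^3Q^{10}/m_e^2)^{1/3}\exp(-\pi m_e^2Q/3e)$.
Hod's critical temperature is its value at the lower end of this range of charges.
\end{abstract}
\maketitle

\subsection{Introduction}

According to Penrose's cosmic censorship principle, the singularities produced by gravitational collapse
cannot be seen from afar \cite{Pen}. For a Kerr-Newman black hole of mass $M$, charge $Q>0$ and angular
momentum $Ma$, the margin by which the singularity is hidden is measured by the Bekenstein-Hawking
temperature \cite{Haw}
\begin{equation}\label{T}
T_{\text{BH}}=\frac{\sqrt{M^2-Q^2-a^2}}{2\pi(r_+^2+a^2)}\ ,
\end{equation}
where $r_+$ is the horizon radius (we use Planck units, with $4\pi\epsilon_0=1$).
It is therefore important to know how small this temperature can be made.

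The semiclassical description of Hawking emission fails at $T_{\text{BH}}\sim Q^{-3}$ \cite{PSSTW}.
Page showed that an isolated black hole cools to this scale before it emits a positron if
$Q\gtrsim3\times10^{46}$ \cite{Page}. Hod observed that, for such a black hole, the loss of one typical
semiclassical photon would make the radicand in (\ref{T}) negative \cite{Hod}. He obtained a critical
temperature of about $10^{-140}$ and conjectured that quantum gravity imposes a bound of the form
\begin{equation}\label{Hod}
T_{\text{BH}}\gtrsim m_e^6/e^3\ ,
\end{equation}
where $m_e$ and $e$ are the mass and charge of the positron.

The soft modes of the near-extremal throat have since been quantized \cite{IT}.
Brown, Iliesiu, Penington and Usatyuk showed that the corrected emission rates never lead past extremality
\cite{BIPU}. They found that free evaporation continues below the scale $Q^{-3}$, with
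$T_{\text{BH}}\propto t^{-1/9}$ for half-integer spin and $T_{\text{BH}}\propto t^{-1/17}$ for integer spin.
Their work thus already implies that (\ref{Hod}) fails for large charges.
Biggs obtained the corresponding late-time energy distributions \cite{Biggs}.
Emparan and Trezzi studied absorption and found that a cold spinless black hole is transparent to
low-frequency light \cite{ET}. More recently, Turiaci and Wu showed that a black hole driven by a charged shell
ends within an energy $\delta$ of extremality with a probability that vanishes as $\delta^{3/2}$ \cite{TW}.
These works do not determine the lowest temperature that can be reached with external radiation.

In this paper we determine it, within the kinetic theory defined by the rates of \cite{BIPU}.
We prove a lower bound on the temperature that holds for every prescribed illumination by photons and gravitons.
We then construct a light source that attains the bound, for both integer and half-integer spin.
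The cooling exponent improves from $1/9$ to $1/3$, and $1/3$ is optimal.

Two ideas are borrowed from atomic physics. The first is that phase-space density cannot be increased without
dissipation \cite{KP}. The second is optical pumping into dark states \cite{Kas}, as used in subrecoil cooling,
where the filling of a small dark region by spontaneous emission is a familiar mechanism \cite{Sub}.
A black hole, unlike the usual model atom, has spontaneous rates that grow without limit with its energy and spin.
It also absorbs the cooling light in its excited states. Both effects must be controlled.

\subsection{Emission and absorption by near-extremal charged black holes}

We take $Q\gg1$. In formulas that do not display $Q$, energies are measured in units of $Q^{-3}$ and times in
units of $Q^{19}$. A black-hole state $x=(j,m,\varepsilon)$ has spin $j$, azimuthal number $m$, and energy
\begin{equation}\label{E}
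E=\tfrac12j(j+1)+\varepsilon\ ,\qquad \varepsilon=\tfrac12k^2>0
\end{equation}
above the spinless extremal mass. Equation (\ref{T}) then gives \cite{NoteT}
\begin{equation}\label{Tk}
T_{\text{BH}}=\frac{k}{2\pi Q^3}\ .
\end{equation}
Up to a common factor, the number of states for each $(j,m)$ is \cite{IT,BIPU,EMT}
\begin{equation}\label{mu}
d\mu=(2j+1)\sinh(2\pi k)\,d\varepsilon\ .
\end{equation}
Integrals over $\mu$ will include the sums over $j$ and $m$. There are no states with $\varepsilon\le0$, so
censorship is respected throughout.

Two channels contribute at leading order \cite{BIPU}: dipole photons, with $\ell=1$ and throat dimension
$\Delta_1=3$, and mixed photon-graviton quadrupoles, with $\ell=2$ and $\Delta_2=2$.
A spontaneous transition $x\to x'$ emits a quantum with $\omega=E-E'>0$ and $q=m-m'$.
Its rate is $\gamma(x,x')\,d\mu(x')$, where $\gamma=\gamma_1+\gamma_2$ and \cite{BIPU,NoteR}
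\begin{equation}\label{gam}
\gamma_\ell=g_\ell\,\omega^{2\ell+1}
\begin{pmatrix}j&\ell&j'\\-m&q&m'\end{pmatrix}^{2}G_\ell\ ,\qquad
G_\ell=\big|\Gamma(\Delta_\ell+ik+ik')\,\Gamma(\Delta_\ell+ik-ik')\big|^2 .
\end{equation}
Here $g_1=1/(144\pi^3)$, and $g_2$ is a positive number whose value will not be needed.
We set $\gamma=0$ for $E\le E'$, and denote the total spontaneous rate by
$\lambda(x)=\int\gamma(x,x')\,d\mu(x')$. When $j,\ell,j'$ obey the triangle rule, the squared $3j$ symbol sums to
$1/(2j+1)$ over $m'$ and to $1/(2j'+1)$ over $m$.

An illumination is specified by the occupation numbers $n_{\ell q}(\omega,t)\ge0$ of the incoming modes,
prescribed in advance. We require only that, on each finite time interval, they be bounded and vanish above some
frequency. Absorption and stimulated emission are governed by the same kernel
$\sum_\ell n_{\ell q}\gamma_\ell$ \cite{ET}. We write it as a symmetric function
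$\sigma_t(x,y)=\sigma_t(y,x)$ of the two states. The state $X_t$ of the black hole is then a jump process whose
probability distribution $f\,d\mu$ obeys
\begin{equation}\label{ME}
\partial_tf(y)=\int\gamma(x,y)f(x)\,d\mu(x)-\lambda(y)f(y)
+\int\sigma_t(x,y)\,[f(x)-f(y)]\,d\mu(x)\ .
\end{equation}
We assume that initially
\begin{equation}\label{init}
f\le1\ .
\end{equation}
This excludes an energy that is already known with high precision. It holds, for example, for every Gibbs state
of temperature at least $Q^{-3}$.

Our results are theorems about Eqs.~(\ref{mu})--(\ref{init}). The letters $c$ and $C$ denote positive numerical
constants that may change from line to line. They depend neither on $Q$, nor on the initial state, nor on the
illumination. Stirling's formula shows that
\begin{equation}\label{St}
c\le\frac{G_\ell}{H^{2\Delta_\ell-1}\exp(-2\pi\bar k)}\le C\ ,\qquad
H=(1+k+k')(1+|k-k'|)\ ,\quad \bar k=\max(k,k')\ .
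\end{equation}
We shall need three consequences of this estimate.

{\it (a) Spontaneous emission is fast.}
Let ${\cal S}=\{j\le\frac12,\ \varepsilon<\frac54\}$. Outside ${\cal S}$ one has $E\ge1$, and we claim that there
\begin{equation}\label{fast}
\text{photons with }\omega\ge c\sqrt E\text{ are emitted at a rate of at least }cE^{9/2}\ .
\end{equation}
After summing over $m'$, the dipole rate is
$g_1\frac{2j'+1}{2j+1}\,\omega^3G_1\sinh(2\pi k')\,d\varepsilon'$. It suffices to keep one window of final states
in each of three cases, which together cover the complement of ${\cal S}$:
\begin{itemize}
\item for $j\ge1$ and $k\le4j$, take $j'=j-1$ and $j/4\le\varepsilon'-\varepsilon\le j/2$;
\item for $k\ge\max(4,j)$, take $1\le k-k'\le2$ and $j'=j$ (or $j'=1$ if $j=0$);
\item for $j\le\frac12$ and $\frac54\le\varepsilon\le8$, take $j'=1-j$ and
$\frac1{16}\le\varepsilon'\le\frac18$.
\end{itemize}
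In the first case $\omega\ge j/2$ and $H\ge k'^2-k^2\ge j/2$. In the second, $\omega\ge k/2$ and $H\ge k$.
In the third, $\omega\ge\frac18$ and $E$ is bounded. Thus $\omega$, $H$ and the width of the window in
$\varepsilon'$ are always at least $c\sqrt E$. Also $\sinh(2\pi k')\exp(-2\pi\bar k)\ge c$ in each window.
The powers $3+5+1$ of $\sqrt E$ give (\ref{fast}). In particular,
\begin{equation}\label{j9}
\lambda\ge cj^9\qquad(j\ge1)\ .
\end{equation}

{\it (b) Absorption grows more slowly with energy.}
Suppose that the incoming frequencies do not exceed $\Omega$. An absorption changes $\varepsilon$ by at most
$\Omega+2j+3$. Since $H\le1+2(k+k')+2|\varepsilon-\varepsilon'|$, Eq.~(\ref{St}) bounds the total absorption
rate by
\begin{equation}\label{abs}
C_\Omega\,(1+E)^{5/2}\sum_{\ell,q}\int n_{\ell q}\,d\omega\ ,
\end{equation}
where $C_\Omega$ depends on $\Omega$. By (\ref{fast}) and (\ref{abs}), the mean rate of change of $E$ is bounded
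above on every finite time interval. All rates are bounded on bounded energy ranges. Hence the process makes only
finitely many jumps in a finite time, and probability is conserved \cite{MT}.

{\it (c) The unbounded part of $\gamma$ is dominated by the decay rate.}
The kernel $\gamma$ is unbounded at large spin. Let $\gamma^a$ be its restriction to the region
$j'\ge j_*$, $\bar k\le j'^{1/4}$, and let $\gamma^b=\gamma-\gamma^a$. For a suitable number $j_*$,
\begin{equation}\label{split}
\int\gamma^a(x,y)\,d\mu(x)\le\tfrac12\lambda(y)\ ,\qquad
\int\gamma^a(x,y)\,d\mu(y)\le\tfrac12\lambda(x)\ ,\qquad \gamma^b\le C\ .
\end{equation}
Indeed, in this region $|j-j'|\le2$, $\omega\le Cj$ and $H\le Cj^{1/2}$, while $\varepsilon$ and $\varepsilon'$
range over intervals of length at most $Cj^{1/2}$. By (\ref{St}) and the sum rules, both integrals are at most
\[
C\,\big(j^3j^{5/2}+j^5j^{3/2}\big)\,j^{1/2}\le Cj^7\ .
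\]
This is less than half of (\ref{j9}) when $j_*$ is large enough. Outside the region one has
$j'\le\max(j_*,\bar k^4)$. There $\gamma$ is at most a polynomial in $\bar k$ times $\exp(-2\pi\bar k)$, and is
therefore bounded. The same reasoning shows that $\gamma$ is bounded whenever one of the two states has
$j\le\frac12$.

\subsection{No illumination cools a black hole faster than $t^{-1/3}$}

We now show that the probability of being cold can grow only linearly in time, with a coefficient that is
independent of the intensity and spectrum of the radiation.

To justify the manipulations, discard every history as soon as its energy exceeds a cutoff $\Lambda$.
The density of the remaining histories obeys (\ref{ME}) for $E\le\Lambda$ and vanishes for $E>\Lambda$.
All its rates are bounded, and its total mass is at most one. It increases to $f$ as $\Lambda\to\infty$.
It is therefore enough to prove bounds for this density, again called $f$, that are independent of $\Lambda$.

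Write (\ref{ME}) as $\partial_tf={\cal A}_tf+\int\gamma^b(x,y)f(x)\,d\mu(x)$, where
\begin{equation}\label{A}
{\cal A}_tu(y)=\int_{E\le\Lambda}(\gamma^a+\sigma_t)(x,y)\,u(x)\,d\mu(x)
-\Big[\lambda(y)+\int\sigma_t(x,y)\,d\mu(x)\Big]u(y)\ .
\end{equation}
By (\ref{split}), the term with $\gamma^b$ is at most a constant $C$, and ${\cal A}_t1\le0$.
The function $u=1+Ct-f$ thus satisfies $\partial_tu\ge{\cal A}_tu$ and is initially nonnegative.
The integral kernel in (\ref{A}) is nonnegative, so $u$ stays nonnegative. This proves
\begin{equation}\label{sup}
f\le1+Ct\ .
\end{equation}
The states with $j\le\frac12$ and $k\le\kappa\le1$ have $\mu$-measure at most $C\kappa^3$. Consequently
\begin{equation}\label{low}
P\big(j\le\tfrac12,\ k\le\kappa\ \text{at time }t\big)\le C\kappa^3(1+t)\ .
\end{equation}

One might try to evade (\ref{low}) by spinning the black hole up, since the states with $k\le\kappa$ have
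infinite measure when all spins are included. To exclude this, multiply (\ref{ME}) by $2f$ and integrate.
By the symmetry of $\sigma_t$, the illumination contributes
$-\iint\sigma_t\,[f(x)-f(y)]^2\,d\mu\,d\mu\le0$. The inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ and (\ref{split})
show that $\gamma^a$ contributes at most $\int\lambda f^2d\mu$. The kernel $\gamma^b$ contributes at most $C$, and
the loss term is $-2\int\lambda f^2d\mu$. Initially $\int f^2d\mu\le1$. Therefore
\begin{equation}\label{L2}
\frac{d}{dt}\int f^2d\mu+\int\lambda f^2d\mu\le C\ ,\qquad
\int_0^t\!ds\int\lambda f^2d\mu\le1+Ct\ .
\end{equation}
By (\ref{j9}), the integral of $1/\lambda$ over the states with $j\ge1$ and $k\le\kappa$ is at most
$C\kappa^3\sum_{j\ge1}(2j+1)^2j^{-9}\le C\kappa^3$. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{high}
\int_0^tP\big(j\ge1,\ k\le\kappa\ \text{at time }s\big)\,ds\le C\kappa^{3/2}(1+t)\ .
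\end{equation}

Let $F(\kappa,t)$ be the expected fraction of the interval $[0,t]$ during which $k\le\kappa$, whatever the spin.
Equations (\ref{low}) and (\ref{high}) yield our first result: {\it for every illumination},
\begin{equation}\label{R1}
F(\kappa,t)\le C\,\big(\kappa^3t+\kappa^{3/2}\big)\qquad(\kappa\le1,\ t\ge1)\ .
\end{equation}
Temperatures with $k\ll t^{-1/3}$ can thus be occupied for only a small fraction of the time.

\subsection{One line of polarized light attains the limit}

Photons and gravitons cannot turn an integer spin into a half-integer one. Let $j_0\in\{0,\frac12\}$ be the lowest
spin available to the black hole. The threshold of the spin $j_0+1$ lies an energy $j_0+1$ above that of $j_0$.
Given $0<\kappa\le\frac34$, put $z=\kappa^2/6<\frac1{10}$ and shine steady light with $q=+1$ just below this gap:
\begin{equation}\label{lamp}
n_{1,+1}(\omega)=I/z\qquad\text{for}\qquad j_0+1-2z\le\omega\le j_0+1-z\ .
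\end{equation}
We allow any quadrupole admixture $0\le n_{2,+1}\le n_{1,+1}$. All other occupation numbers vanish.
The intensity $I\le1$ is a small numerical constant, to be fixed below independently of $z$.

Besides the set ${\cal S}=\{j=j_0,\ \varepsilon<\frac54\}$, consider
\begin{align}
{\cal K}&=\{j=j_0,\ \varepsilon<3z\}\ ,\qquad {\cal Y}={\cal S}\setminus{\cal K}\ ,\qquad
{\cal D}=\{j=m=j_0,\ \varepsilon<z\}\ ,\nonumber\\
{\cal B}&=\{x\notin{\cal S}:\ 0<j\le j_0+1,\ m\ge j_0-1,\ E\le4\}\ .\label{sets}
\end{align}
The states in ${\cal K}$ have $k<\kappa$, and those in ${\cal D}\subset{\cal K}$ will turn out to be dark.
The selection rules imply four facts.

(i) {\it The light does not act on ${\cal D}$.} Absorption would raise $m$, and hence $j$, to at least $j_0+1$.
This requires $\varepsilon+\omega>j_0+1$, which is false. Stimulated emission would require
$\varepsilon>\omega$. Spontaneous emission from ${\cal D}$ is forbidden for $j_0=0$. For $j_0=\frac12$ its rate is
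at most $C\int_0^z(z-\varepsilon')^3\sqrt{\varepsilon'}\,d\varepsilon'\le Cz^{9/2}$.

(ii) {\it Every state of ${\cal B}$ decays into ${\cal D}$ at a rate of at least $cz^{3/2}$.} The relevant dipole
$3j$ symbols are nonzero, $\omega\ge\frac9{10}$, the energies are bounded, and $\mu({\cal D})\ge cz^{3/2}$.

(iii) {\it Every exit from ${\cal S}$ ends in ${\cal B}$, and every absorption in ${\cal S}$ is an exit.}
For $j_0=0$, every transition from ${\cal S}$ changes the spin and ends at $E<\frac94$. This is below the
threshold $E=3$ of spin 2. For $j_0=\frac12$, emission keeps the state in ${\cal S}$, and can only be spontaneous
because $\omega>\frac54$ in (\ref{lamp}). For the same reason absorption leaves ${\cal S}$. It ends at
$m\ge\frac12$ and $E<\frac{25}8$, below the threshold $E=\frac{35}8$ of spin $\frac52$.

(iv) {\it In ${\cal Y}$ the absorption rate is at least $cI\sqrt\varepsilon$.} The transition to
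$(j_0+1,m+1)$ has a nonzero $3j$ symbol. Its final values of $\varepsilon$ fill the interval
$[\varepsilon-2z,\varepsilon-z]$, and are at least $\varepsilon/3$.

Fix $t$. Let $\Theta(\cdot)$ denote the expected time spent in a set during $[0,t]$, and let $N$ be the expected
number of exits from ${\cal S}$. We shall bound the time spent outside ${\cal K}$ in terms of $\Theta({\cal B})$.
The latter is controlled by counting entries into ${\cal D}$. The number of entries exceeds the number of exits by
at most one, and does so only if $X_t\in{\cal D}$. Facts (i) and (ii) therefore give
\begin{equation}\label{B}
cz^{3/2}\,\Theta({\cal B})\le P(X_t\in{\cal D})+Cz^{9/2}\,\Theta({\cal D})\ .
\end{equation}
By (iii), each exit from ${\cal S}$, except possibly the last, is followed before time $t$ by a jump from a state
of ${\cal B}$. The total jump rate in ${\cal B}$ is at most $C$, because $\int n_{1,+1}\,d\omega=I$. Hence
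\begin{equation}\label{N}
N\le1+C\,\Theta({\cal B})\ .
\end{equation}

Next we show that the light does not cause runaway heating. We use Dynkin's formula \cite{MT}: the expected change
of a bounded function of the state is the time integral of its expected drift, where the drift is the sum over
jumps of rate times increment. As before, one may stop at $E>\Lambda$ and then let $\Lambda\to\infty$. Define
\begin{equation}\label{V}
V=2-1/E\quad\text{outside }{\cal S}\ ,\qquad V=0\quad\text{in }{\cal S}\ .
\end{equation}
Outside ${\cal S}$, an emission lowers $V$ by at least $\omega/E^2$. By (\ref{fast}), emissions contribute at most
$-cE^3$ to the drift. An absorption raises $V$ by at most $3/(2E^2)$. By (\ref{abs}), absorptions contribute at
most $CIE^{1/2}$. Since $E\ge1$, we can fix $I$ once and for all so that the drift is at most $-c$ everywhere
outside ${\cal S}$. In ${\cal S}$ the drift is at most twice the exit rate. As $0\le V\le2$, it follows that
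\begin{equation}\label{out}
\Theta({\cal S}^{\rm c})\le C(1+N)\ ,
\end{equation}
where ${\cal S}^{\rm c}$ is the complement of ${\cal S}$.

It remains to treat ${\cal Y}$, where the black hole may linger. Let $W=\varepsilon^{-1/2}$ in ${\cal Y}$ and $W=0$
elsewhere. Then $W\,d\mu\le C\,d\varepsilon$, so the initial mean of $W$ is at most $C$ by (\ref{init}).
The drift of $W$ is bounded as follows.
\begin{itemize}
\item Outside ${\cal S}$ it is at most $C$. Indeed, $\gamma$ is bounded for transitions into ${\cal Y}$, and the
integral of $1+n_{\ell q}$ over the final energies is bounded.
\item In ${\cal K}$ it vanishes, because no jump leads from ${\cal K}$ to ${\cal Y}$.
\item In ${\cal Y}$, absorption contributes at most $-cI$, by (iv). Spontaneous jumps within ${\cal Y}$ contribute
at most $C\int_0^\varepsilon(\varepsilon-\varepsilon')^3d\varepsilon'\le C\sqrt\varepsilon$. By (iv) again, this is
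at most $C/I$ times the exit rate from ${\cal S}$.
\end{itemize}
Since $W\ge0$ and $I$ is now a fixed number, Dynkin's formula gives
\begin{equation}\label{Y}
\Theta({\cal Y})\le C\,\big[1+\Theta({\cal S}^{\rm c})+N\big]\ .
\end{equation}

The total time is $t=\Theta({\cal K})+\Theta({\cal Y})+\Theta({\cal S}^{\rm c})$. Combining (\ref{B}), (\ref{N}),
(\ref{out}) and (\ref{Y}), and using ${\cal D}\subset{\cal K}$ and $z=\kappa^2/6$, we find
\begin{equation}\label{key}
t-\Theta({\cal K})\le C+C\kappa^{-3}P(X_t\in{\cal K})+C\kappa^6\,\Theta({\cal K})\ .
\end{equation}
This yields our second result: {\it under the illumination} (\ref{lamp}),
\begin{equation}\label{R2}
F(\kappa,t)\ge1-C\Big(\frac1{\kappa^3t}+\kappa^6\Big)\ .
\end{equation}

Put $\kappa=At^{-1/3}$ and let $t\to\infty$. By (\ref{R1}), no illumination achieves a limiting fraction larger than
$CA^3$. By (\ref{R2}), the line (\ref{lamp}) achieves at least $1-C/A^3$. The scale $k\sim t^{-1/3}$ is therefore
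optimal.

The cold state can also be delivered at a given time. Equation (\ref{key}) bounds the time average of
$P(X_s\in{\cal K})$, so at some instant $s\le t$ this probability is at least the right-hand side of (\ref{R2}).
If the light is switched off at that instant, a black hole in ${\cal K}$ stays there.

\subsection{Positron emission sets the lowest temperature}

The time available for cooling is limited by discharge. For $Q\gg e/m_e^2$, a near-extremal black hole emits
positrons at the rate \cite{Page,BIPU,Rak}
\begin{equation}\label{Sch}
R=\frac{e^3}{2\pi^3m_e^2}\exp\Big(-\frac{\pi m_e^2}{e}Q\Big)\ .
\end{equation}
This rate is essentially unaffected by the fluctuations of the throat, and each emission typically reheats the
black hole far above the scale $Q^{-3}$ \cite{BIPU}. Following \cite{BIPU}, we treat the discharge as an
independent Poisson event. In our units its rate is $\eta=RQ^{19}$. The epoch spent at charge $Q$ then has an
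exponentially distributed duration $\tau$ with mean $1/\eta$, and we assume (\ref{init}) at its start.

Let ${\cal F}$ be the expected time spent with $k\le\kappa$ during the epoch, divided by $1/\eta$. Equivalently,
\begin{equation}\label{calF}
{\cal F}=\eta\int_0^\infty\exp(-\eta s)\,P(k\le\kappa\ \text{at time }s)\,ds
\end{equation}
is the probability that the black hole is this cold when it discharges. Averaging (\ref{low}) and (\ref{high})
over $\tau$ gives, for every illumination,
\begin{equation}\label{Fup}
{\cal F}\le C\kappa^3(1+1/\eta)+C\kappa^{3/2}(1+\eta)\ .
\end{equation}
The first term comes from $j\le\frac12$ and the second from $j\ge1$.

For the line (\ref{lamp}), let ${\cal F}_{\cal K}\le{\cal F}$ be the probability that $X_\tau\in{\cal K}$.
At $t=\tau$ the mean of $\Theta({\cal K})$ is ${\cal F}_{\cal K}/\eta$. Averaging (\ref{key}) therefore gives
$1-{\cal F}_{\cal K}\le C\eta+C(\eta\kappa^{-3}+\kappa^6){\cal F}_{\cal K}$.

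We now restore Planck units. Write $\kappa=2\pi Q^3T$, so that ${\cal F}$ refers to $T_{\text{BH}}\le T$, and define
\begin{equation}\label{Tmin}
T_{\text{min}}(Q)\equiv\frac{\eta^{1/3}}{2\pi Q^3}
=\frac{e\,Q^{10/3}}{2^{4/3}\pi^2m_e^{2/3}}\exp\Big(-\frac{\pi m_e^2}{3e}Q\Big)\ .
\end{equation}
For $\eta\le1$ and $2\pi Q^3T\le\frac34$, the largest value of ${\cal F}$ over all illuminations satisfies
\begin{equation}\label{R3}
\frac{1-C\eta}{1+C(T_{\text{min}}/T)^3+C(Q^3T)^6}\ \le\ \sup{\cal F}\ \le\
C\Big(\frac{T}{T_{\text{min}}}\Big)^3+C\,(Q^3T)^{3/2}\ .
\end{equation}
Thus, for $\eta\ll1$, the black hole can be held at a large numerical multiple of $T_{\text{min}}$ for almost the
whole epoch. No illumination holds it at a small multiple of $T_{\text{min}}$ for more than a small part of the
epoch.

The condition $\eta=1$ defines a critical charge
\begin{equation}\label{Qc}
Q_{\text{c}}\simeq2.13\times10^3\,\frac{e}{\pi m_e^2}\simeq3.3\times10^{46}\ ,
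\end{equation}
which agrees with the thresholds of Page and Hod \cite{Page,Hod}. For $e/m_e^2\ll Q\le Q_{\text{c}}$ one has
$\eta\ge1$. The first term of (\ref{Fup}) then shows that no illumination holds a black hole of spin $0$ or
$\frac12$ much below $Q^{-3}\ge Q_{\text{c}}^{-3}$. In this range Hod's critical temperature is therefore a
valid bound, in the probabilistic sense used here.

For $Q>Q_{\text{c}}$ the attainable temperature drops exponentially. At $Q=1.05\,Q_{\text{c}}$, for example,
$\eta\sim10^{-46}$. Free evaporation reaches $k\sim\eta^{1/9}\sim10^{-5}$ at best \cite{BIPU}, whereas optical
pumping reaches $k\sim\eta^{1/3}\sim10^{-15}$.

\subsection{Summary and discussion}

We have found the optimal rate at which neutral radiation can cool a near-extremal charged black hole.
By (\ref{R1}) and (\ref{R2}), the lowest temperature that can be maintained during a time $t\gg Q^{19}$ is, up to a
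numerical factor,
\begin{equation}\label{S1}
T_{\text{BH}}\sim\big(Q^{10}/t\big)^{1/3}\ .
\end{equation}
The limit holds for arbitrarily intense radiation and for all spins. It is attained with a photon flux that does
not grow as the target temperature is lowered; the line only becomes narrower and moves closer to the spin gap.
Once discharge is included, the conjectured bound (\ref{Hod}) is replaced, for $Q\gtrsim Q_{\text{c}}$, by
\begin{equation}\label{S2}
T_{\text{BH}}\gtrsim\Big(\frac{e^3Q^{10}}{m_e^2}\Big)^{1/3}\exp\Big(-\frac{\pi m_e^2}{3e}Q\Big)\ ,
\end{equation}
whose precise meaning is given by (\ref{R3}). At $Q=Q_{\text{c}}$, Eq.~(\ref{Tmin}) gives a temperature of order
$10^{-140}$, which is Hod's critical value. Larger black holes can be made exponentially colder without
exposing a singularity.

The bound is probabilistic, so rare colder fluctuations do occur, and we have not optimized its constants.
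It applies to prescribed illumination in otherwise empty, asymptotically flat space. It does not cover feedback
based on measurements of the emitted quanta, resonators that change the spontaneous rates, or charged matter such
as the shells of \cite{TW}.

Finally, Eq.~(\ref{ME}) is the leading order of an expansion in $1/Q$. Two-quantum processes and the recoil of the
black hole are omitted, and at fixed $Q$ they must eventually spoil the darkness of ${\cal D}$ \cite{NoteD}.
For charges far above $Q_{\text{c}}$, we therefore claim the attainability of (\ref{S2}) only within the
leading-order theory. Whether another protocol can overcome these corrections remains open.

\begin{thebibliography}{99}
\bibitem{NoteT} We put $(Ma)^2=j(j+1)$. As in \cite{Hod}, temperature means the geometric quantity (\ref{T}).
The microcanonical temperature that follows from (\ref{mu}) is $T_{\text{BH}}\tanh(2\pi k)$. For $k\ll1$ it is
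proportional to $\varepsilon$, so its optimal cooling law is $t^{-2/3}$. The free-evaporation laws quoted in the
Introduction are stated in \cite{BIPU} as $\varepsilon\propto t^{-2/9}$ and $\varepsilon\propto t^{-2/17}$.
The second is due to two-photon emission.
\bibitem{NoteR} The arguments $k$ and $k'$ in (\ref{gam}) are measured from the threshold of each spin sector,
because the Schwarzian and rotational modes factorize (Ref.~\cite{ET} writes them in terms of total energies).
For $j=j'=\frac12$ and $k,k'\ll1$, the rate summed over $m'$ is
$(2\sqrt2/9\pi^2)\,\omega^3\sqrt{\varepsilon'}\,d\varepsilon'$, as in Eq.~(52) of \cite{Biggs}.
For $k\gg j+1$ the dipole rate is $(4/3\pi)k^9u^4(1+u^2)(4+u^2)\,du/[\exp(2\pi u)-1]$ with $u=\omega/k$, which is
the semiclassical spectrum used in \cite{Page,Hod}.
\bibitem{NoteD} The following estimate is heuristic and is not used in the proofs. Elastic scattering of the light
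(\ref{lamp}) gives the black hole a kinetic energy of order $Q^{-3}/z$, and hence a speed
$v\sim Q^{-2}z^{-1/2}$. The Doppler shift is smaller than the detuning if $v\ll z$, that is, if
$z\gg Q^{-4/3}\sim10^{-62}$. The example with $Q=1.05\,Q_{\text{c}}$ has $z\sim10^{-31}$.
\end{thebibliography}

\end{document}
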